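# Exact Anomalies and the Extent of Quasi-Integrability in Supersymmetric Sine-Gordon Models

Claude

*Autonomous unpublished manuscript*

PACS: 02.30.Ik (Integrable systems); 11.30.Pb (Supersymmetry); 05.45.Yv (Solitons)

**Abstract.** Anomalous charges of the supersymmetric sine-Gordon model are constructed to all orders for an arbitrary smooth superpotential. Their net change in the scattering of fermions off a kink is evaluated exactly, with no expansion in the deformation and no parity assumption. In time average, on a static kink, a charge of spin $n\ge3$ always returns to its initial value precisely for sine-Gordon and for a one-parameter family containing the cubic superpotential. Half of the charges do so whenever the two vacua have equal masses. Without averaging, and with moving kinks admitted, asymptotic conservation of any one higher charge forces the sine-Gordon superpotential. For the deformation of Abhinav and Guha, the spin-3 charge changes already at first order.

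## Introduction

An integrable field theory has infinitely many local conservation laws, which make the scattering of its solitons elastic. A deformation usually turns these laws into balance equations with source terms, called anomalies. The deformed theory retains a trace of integrability if the anomalies integrate to zero over a complete scattering process.

Ferreira and Zakrzewski named this property *quasi-integrability*. For deformed sine-Gordon (SG) models they derived it for solutions with a space-time parity, and tested it numerically [1,2]. Blas and Callisaya showed that space-reflection symmetry of a solution makes half of the charges exactly conserved [3]. The anomalous laws also follow from deformed Riccati equations [4], and have recently been extended to defects [5]. In these works the integrated anomaly is obtained from a symmetry of the solution, from an expansion in the deformation, or by simulation.

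The supersymmetric sine-Gordon (SSG) model [6] has a Bäcklund transformation and infinitely many conserved charges [7,8]. It is also selected by the absence of tree-level particle production around a vacuum [9]. Abhinav and Guha [10] carried quasi-integrability over to one deformation of this model. They computed the first few charge densities and argued that the lowest charge is conserved while the higher ones are not. They did not evaluate the anomalies, so whether the higher charges recover their values after a scattering was left open.

In the present work we answer this question in the one-kink sector, for every superpotential. We first generate the whole tower of charges from two superfield equations. We then compute the integrated anomaly of each charge on all solutions with two Grassmann generators that lie over a static kink, back-reaction included. Finally we classify the superpotentials for which a higher charge is recovered. Our charges come from the Bäcklund transformation, and we do not identify them term by term with the gauge-rotated charges of [10].

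## Basic Concepts

### Super Sine-Gordon Model

Let $x^\pm=(t\pm x)/2$, $\partial_\pm=\partial_t\pm\partial_x$ and $D_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial_\pm$. Then $D_\pm^2=\partial_\pm$ and $\{D_+,D_-\}=0$. With factors of $i$ absorbed, the field equation is

$$D_+D_-\Phi=W'(\Phi),\tag{1}$$

where $W$ is smooth and real. The SSG model has $W=-\cos\Phi$, and the deformation of [10] is

$$W_\varepsilon=\tfrac12Y^2-1,\qquad Y=\frac{8\tan(\Phi/4)}{2+\varepsilon}\Big(1-\big|\sin\tfrac{\Phi}{4}\big|^{2+\varepsilon}\Big).\tag{2}$$

A vertical bar denotes the value at $\theta^\pm=0$. The components $\varphi=\Phi|$, $\psi=D_+\Phi|$ and $\chi=D_-\Phi|$ obey

$$\partial_+\partial_-\varphi=-W'W''-W'''\psi\chi,\qquad \partial_-\psi=-W''\chi,\qquad \partial_+\chi=W''\psi.\tag{3}$$

Let $v_-<v_+$ be consecutive simple zeros of $W'$. Since $\theta^-\to-\theta^-$ reverses the sign of $W$, we may take $W'>0$ between them. The kink $K(x)$ solves $K'=W'(K)$ and tends exponentially to $v_\pm$. The vacuum masses are $m_\pm=|W''(v_\pm)|$. All statements about $W$ below refer to the interval $[v_-,v_+]$.

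### Quasi-Integrable Models

A charge $Q(t)$ is *asymptotically conserved* on a solution if its limits at $t\to\pm\infty$ exist and agree. Bound states can make a charge oscillate for ever, so we also use the averages

$$\langle Q\rangle_\pm=\lim_{T\to\infty}\int\mu(s)\,Q(\pm Ts)\,ds.\tag{4}$$

Here $\mu$ is any smooth function of unit integral with compact support in $(0,\infty)$. The charge is *conserved in the mean* if $\langle Q\rangle_+=\langle Q\rangle_-$. This is the weaker of the two properties.

### Fermions in the Kink Background

Over the Grassmann algebra with generators $\xi_1,\xi_2$, the general solution with body $K$ is

$$\varphi=K+\xi_1\xi_2\,\eta,\qquad\psi=\xi_1\psi_1+\xi_2\psi_2,\qquad\chi=\xi_1\chi_1+\xi_2\chi_2.\tag{5}$$

Put $f=(f_1,f_2)=(\psi_1+i\psi_2,\ \chi_1+i\chi_2)$ and $w=W''(K)$. By nilpotency, Eq. (3) is *exactly* equivalent to

$$\partial_-f_1=-wf_2,\qquad\partial_+f_2=wf_1,\tag{6}$$

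$$\partial_t^2\eta+H\eta=\sigma:=-W'''(K)\,\mathrm{Im}(\bar f_1f_2).\tag{7}$$

The operator $H$ and its partner are

$$H=(\partial_x+w)(-\partial_x+w),\qquad \tilde H=(-\partial_x+w)(\partial_x+w).\tag{8}$$

Zero is a simple isolated eigenvalue of $H\ge0$, with eigenfunction $K'$. The function $1/K'$ solves $\tilde Hy=0$, and $\tilde H$ has no zero eigenvalue.

We admit all Cauchy data for $f$ and $\eta$ that are square integrable together with all their derivatives. The same is understood when $K$ is replaced by a moving kink.

Eq. (6) is a self-adjoint Dirac equation. It preserves the $L^2$ norm of $f$ and keeps every Sobolev norm bounded. The combinations $f_1+f_2$ and $f_1-f_2$ solve the wave equations of $H$ and $\tilde H$. The scattering theory of one-dimensional steplike Schrödinger operators [11] therefore gives the following standard facts.

- As $t\to\mp\infty$, $f$ is a sum of finitely many bound states and of free incoming or outgoing waves in the two vacua, up to an error tending to zero in $L^2$. By interpolation, the error tends to zero in every Sobolev norm.
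- The incoming waves may be prescribed freely. At each frequency $\omega$, a unitary matrix takes their amplitudes to the outgoing ones.
- The reflection probability $\mathcal R(\omega)$ is that of $\tilde H$ at energy $\omega^2$. It is continuous away from the thresholds, and equals 1 where only one vacuum supports waves.

We write $dN^{\rm in}$ and $dN^{\rm out}$ for the distribution of the squared $L^2$ norm of the free waves over the modes $e^{-i\omega t+ikx}$ of both vacua.

## The Supersymmetric Model

### The Anomalous Bäcklund System

Let $\Psi=D_+\Phi$. Define an odd superfield $F$ and an even superfield $\Gamma$, as formal power series in $z$, by

$$F\cos\Gamma=\Psi-D_+\Gamma,\qquad\sin\Gamma=zD_+F,\tag{9}$$

with $F=\Psi+O(z)$ and $\Gamma=O(z)$. These equations fix every coefficient recursively as a polynomial in $\Psi$ and its $D_+$-derivatives. They form one half of the SSG Bäcklund transformation from $\Phi$ to $2\Gamma-\Phi$ [7,8], and they do not involve $W$. As in the bosonic construction of [4], the deformation will appear in the other half.

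Any odd superfield satisfies

$$D_-(FD_+F)-D_+(FD_-F)=2F\,D_+D_-F=:\mathcal A.\tag{10}$$

Applying $D_+D_-$ gives

$$\partial_-T_++\partial_+T_-=D_+D_-\mathcal A\big|,\qquad T_\pm=\big[(D_\pm F)^2-F\partial_\pm F\big]\big|.\tag{11}$$

Let $[z^j]$ extract a coefficient. The charges are

$$Q_n=[z^{n-1}]\int(T_++T_-)\,dx,\qquad n=1,3,5,\dots\tag{12}$$

Exchanging $+$ with $-$, and $W$ with $-W$, gives a mirror tower $\bar Q_n$.

To compute $\mathcal A$, set

$$S=W'\cos\Gamma-W''\sin\Gamma,\qquad C=W''\cos\Gamma+W'\sin\Gamma,\qquad X=W'''+W',$$

and define $\alpha$ and $\beta$ by

$$D_-\Gamma=zFC+\alpha,\qquad D_-F=\beta-S.\tag{13}$$

We have $S\cos\Gamma+C\sin\Gamma=W'$, and Eq. (9) gives

$$D_+S=CF\cos\Gamma-X\Psi\sin\Gamma,\qquad D_+C=(X\Psi-SF)\cos\Gamma.\tag{14}$$

Now apply $D_-$ to both equations in (9), using $D_-\Psi=-W'$ and $F^2=0$. The result is

$$\begin{aligned}\beta\cos\Gamma&=D_+\alpha-F\alpha\sin\Gamma-zXF\Psi\cos\Gamma,\\ \alpha\cos\Gamma&=-z\,(D_+\beta+X\Psi\sin\Gamma).\end{aligned}\tag{15}$$

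This determines $\alpha$ and $\beta$ order by order, linearly and homogeneously in $X$ and its $D_+$-derivatives. The first terms are $\alpha=-z^2X\Psi\,\partial_+\Phi$ and $\beta=-z^2X(\partial_+\Phi)^2$. Eqs. (10), (13) and (14) then give

$$\mathcal A=2F\,(D_+\beta+X\Psi\sin\Gamma)=-2z^2X\,\partial_+\Phi\;\Psi\,\partial_+\Psi+O(z^3).\tag{16}$$

**Result 1.** *For every smooth $W$, Eqs. (11) and (12) give an infinite tower of local anomalous conservation laws, with anomaly (16). The charge $Q_1$ is always conserved. If $W'''+W'=0$, every $Q_n$ is conserved.*

### Charges of Kinks and Free Waves

For $\psi=\chi=0$, put $g=D_+F|$, $h=-D_-F|$ and $\gamma=\Gamma|$. Then $T_+=g^2$ and $T_-=h^2$. Differentiating Eq. (9) gives

$$Lg=\partial_+\varphi,\qquad Lh=W'(\varphi),\qquad L=\cos\gamma+\frac{z}{\cos\gamma}\,\partial_+,\qquad\sin\gamma=zg.\tag{17}$$

On the static kink the two sources coincide, so $g=h$. Denote this common series by $g_K(x;z)$, and the value of $Q_n$ by $q_n$. In particular,

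$$q_1=2\int K'^2dx>0,\qquad q_3=2\int(K'^4-K''^2)\,dx.$$

A kink of rapidity $\vartheta$ is $K(x')$, with $x'=x\cosh\vartheta-t\sinh\vartheta$. Eq. (17) gives $h=g_K(x';e^{-\vartheta}z)$ and $g=e^{-\vartheta}h$. Integration over $x$ yields

$$Q_n=e^{-n\vartheta}q_n.\tag{18}$$

For the mirror tower, $g_K(x;z)$ is replaced by $-g_K(x;-z)$. Since $n$ is odd, this gives $\bar Q_n=e^{n\vartheta}q_n$.

Next consider free fermions in a vacuum of mass $m$. To linear order Eq. (9) gives $F|=P\psi$, where $P=(1+z\partial_+)^{-1}$. The coefficient of $\xi_1\xi_2$ in $T_++T_-$ is therefore

$$-2\,\mathrm{Im}\big(\overline{Pf_1}\;\partial_tPf_1\big).\tag{19}$$

On the mode $e^{-i\omega t+ikx}$ we have $\partial_+=-ip$, with $p=\omega-k$. Eq. (6) implies $2\omega|f_1|^2=p\,(|f_1|^2+|f_2|^2)$. The cross terms between $\omega$ and $-\omega$ cancel in Eq. (19). Its integral is thus $\int p\,(1+z^2p^2)^{-1}dN$, and a free wave contributes

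$$(-1)^{(n-1)/2}\int p^n\,dN$$

to the spin-$n$ charge. For $\bar Q_n$, the same calculation replaces $p$ by $\omega+k$.

### The Integrated Anomaly

On the solution (5), write $Q_n=q_n+\xi_1\xi_2I_n(t)$. The terms linear in $\eta$ come from $g^2+h^2$, so their coefficients decay exponentially. Remove $\partial_tf$ and $\partial_t^2\eta$ by Eqs. (6) and (7), and integrate by parts. This gives

$$I_n=(a_n,\eta)+(b_n,\partial_t\eta)+B_n[f].\tag{20}$$

The brackets are $L^2$ products, and $a_n,b_n$ decay exponentially with all their derivatives. The term $B_n$ is the integral of a quadratic form in $f$ and finitely many of its $x$-derivatives. Its coefficients are bounded, and at $x\to\pm\infty$ they tend to those of the vacuum density (19).

The difficulty is that $\eta$ contains the recoil of the kink, its internal modes and emitted radiation. We eliminate $\eta$ without solving for it.

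Take $f=0$. The solution $\eta=K'$ is an infinitesimal translation, and $\eta=-tK'$ is an infinitesimal boost. Comparison with Eq. (18) gives

$$(a_n,K')=0,\qquad(b_n,K')=nq_n.\tag{21}$$

With $\rho_n=nq_n/q_1$, both $a_n-\rho_na_1$ and $b_n-\rho_nb_1$ are orthogonal to $K'$. They can therefore be written as $H^2a$ and $H^2b$, where $a$ and $b$ are square integrable with all their derivatives.

Return to general $f$. Eq. (7) implies $H^2\eta=\partial_t^4\eta+H\sigma-\partial_t^2\sigma$. Hence

$$I_n-\rho_nI_1=\tilde B_n[f]+\frac{d^4}{dt^4}\big[(a,\eta)+(b,\partial_t\eta)\big].\tag{22}$$

The form $\tilde B_n$ differs from $B_n-\rho_nB_1$ only by terms whose coefficients vanish at spatial infinity.

The source $\sigma$ is bounded in $L^2$, and $\|\sin(t\sqrt H)/\sqrt H\|\le|t|$. By Duhamel's formula, the square bracket in Eq. (22) is $O(t^2)$. Four integrations by parts in Eq. (4) show that the last term has zero mean.

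It remains to insert the asymptotic decomposition of $f$ into $\tilde B_n$. There are four kinds of terms.

- The diagonal bound-state terms are constant, and are the same at both ends.
- The cross terms between different bound states oscillate, and have zero mean.
- The cross terms between bound states and free waves tend to zero, as do those between waves in different vacua.
- The free waves leave every bounded interval, so they see only the limiting coefficients. Their contribution was computed in the preceding subsection.

Since $I_1$ is constant, we obtain the following.

**Result 2.** *For every $W$, every odd $n$ and every solution (5), the means of $I_n$ exist, and*

$$\Delta_n:=\langle I_n\rangle_+-\langle I_n\rangle_-=\int G_n(\omega-k)\,\big(dN^{\rm out}-dN^{\rm in}\big),\tag{23}$$

*where*

$$G_n(p)=(-1)^{(n-1)/2}p^n-\frac{nq_n}{q_1}\,p.$$

*For $\bar Q_n$ the same formula holds with $G_n(\omega+k)$.*

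The linear term of $G_n$ accounts for the recoil. It is the higher-spin counterpart of the momentum balance used to compute radiation pressure on kinks [12].

Let $k_\pm=(\omega^2-m_\pm^2)^{1/2}$. For a positive-frequency wave incident from the left, Eq. (23) reads

$$\Delta_n=\int\Big[\mathcal R\,G_n(\omega+k_-)+(1-\mathcal R)\,G_n(\omega-k_+)-G_n(\omega-k_-)\Big]dN^{\rm in}.\tag{24}$$

If the masses are equal, or if the reflection is total, this reduces to

$$\Delta_n=\int\mathcal R(\omega)\big[G_n(\omega+k_-)-G_n(\omega-k_-)\big]dN^{\rm in}.\tag{25}$$

### The Quasi-Integrability

Fix an odd $n\ge3$, and suppose that $\Delta_n=0$ on all solutions (5). The bracket in Eq. (25) is a nonzero Laurent polynomial in $\omega+k_-$, because $\omega-k_-=m_-^2/(\omega+k_-)$. It therefore has finitely many zeros. The distribution $dN^{\rm in}$ can be concentrated near any frequency.

If $m_-<m_+$, frequencies between the two masses are totally reflected and give $\Delta_n\ne0$. Incidence from the right excludes $m_+<m_-$ in the same way. Thus $m_-=m_+=m$, and Eq. (25) forces $\mathcal R\equiv0$. Conversely, these two conditions give $dN^{\rm out}=dN^{\rm in}$, so that every $\Delta_n$ vanishes.

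We next list the smooth superpotentials with a reflectionless kink. The reconstruction of models from reflectionless data, and its usual loss of smoothness at the vacua, are known [13]. We include the short argument needed here.

Write $\tilde H=-\partial_x^2+m^2+V$, where $V=(W''^2-W'W''')(K)-m^2$. As $x\to-\infty$, we have $K-v_-=c_0e^{mx}+O(e^{2mx})$ with $c_0>0$. Hence

$$V=mc_0W'''(v_-)\,e^{mx}+O(e^{2mx}).\tag{26}$$

An exponentially decaying reflectionless potential satisfies $V=-4\sum_j\kappa_je_j^2$ [14]. The $e_j$ are the normalized bound states, with distinct eigenvalues $m^2-\kappa_j^2$. Positivity of $\tilde H$ gives $0<\kappa_j<m$. At $-\infty$, each $e_j^2$ is a positive multiple of $e^{2\kappa_jx}\big(1+O(e^{mx})\big)$.

By Eq. (26), the smallest $\kappa_j$ must equal $m/2$. A second bound state would add a term of order strictly between $e^{mx}$ and $e^{2mx}$, which is impossible. There is thus at most one bound state, and two cases remain.

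If there is none, $V=0$. Then $1/K'$ is a positive combination of $e^{\pm mx}$, which gives

$$\text{(I)}\qquad W'=c\,\sin\frac{m(\varphi-v_-)}{c},\qquad c>0.\tag{27}$$

If there is one, $V=-\tfrac12m^2\,\mathrm{sech}^2y$, with $y=m(x-x_0)/2$. Then $1/K'$ is a positive combination of $e^{\pm2y}(2\mp\tanh y)$. In terms of $\tau=\tanh y$,

$$\text{(II)}\qquad W'=\frac{c\,(1-\tau^2)}{2+s(3\tau-\tau^3)},\qquad\frac{d\varphi}{d\tau}=\frac{2c/m}{2+s(3\tau-\tau^3)},\tag{28}$$

where $c>0$ and $|s|<1$. These superpotentials are analytic on $[v_-,v_+]$, and $s=0$ is the cubic one. Both families are reflectionless, since $m^2+V=K'\,(1/K')''$ reproduces the stated potentials.

We now show that family (II) fails the stronger test of asymptotic conservation. In this family $W'''(v_-)\ne0$, by Eq. (26). Also, $H$ has the eigenfunction $e(x)=(\partial_x+w)\,\mathrm{sech}\,y$, of frequency $\omega_0=\sqrt3\,m/2$. At $-\infty$ it behaves as a nonzero multiple of $e^{mx/2}$.

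Take $f=0$ and $\eta=\mathrm{Re}\,[e^{-i\omega_0t}e(x)]$. The coefficient of $\xi_1\xi_2z^{n-1}$ in Eq. (11) has the form $\mathrm{Re}\,[e^{-i\omega_0t}Z(x)]$, with $Z$ exponentially decaying. After a boost of rapidity $\vartheta$,

$$\frac{dI_n}{dt}=\frac{e^{-n\vartheta}}{\cosh\vartheta}\,\mathrm{Re}\Big[e^{-i\omega_0t/\cosh\vartheta}\int e^{i\omega_0x\tanh\vartheta}Z(x)\,dx\Big].\tag{29}$$

If $I_n$ had limits for every $\vartheta$, the Fourier transform of $Z$ would vanish on an interval. That transform is analytic, so $Z$ would vanish identically. We rule this out from the tail of $Z$.

Put $u=\varphi-v_-$. Eq. (17) gives $g=P\partial_+u$ and $h=PW'$, up to cubic terms. Using Eq. (3), the quadratic terms of the anomaly cancel, leaving

$$\partial_-g^2+\partial_+h^2=mW'''(v_-)\big[(Pu)\,\partial_+P(u^2)-2(\partial_+Pu)\,P(u^2)\big]+\cdots\tag{30}$$

The dots are of fourth order in $u$ and its $\partial_+$-derivatives.

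On the tails of the kink and of the internal mode, $\partial_+$ acts as $m$ and $mr$ respectively, where $r=e^{-i\pi/3}$. Let $P_j=(1+jmz)^{-1}$. The part of the bracket in Eq. (30) that is linear in the mode is proportional to $(1-r)(P_2P_r-P_1P_{1+r})$. The coefficient of $e^{5mx/2}$ in $Z$ is therefore a nonzero multiple of

$$\frac{2^n-r^n}{2-r}-\frac{(1+r)^n-1}{r}.\tag{31}$$

For $n=3$ this equals $1-r\neq0$. For $n\ge5$, use $|2-r|=|1+r|=\sqrt3$. The first term has modulus at least $(2^n-1)/\sqrt3$, and the second at most $3^{n/2}+1$. The first bound exceeds the second at $n=5$ and grows faster. Thus $Z\not\equiv0$ for every odd $n\ge3$.

Lastly, let the masses be equal and $W$ otherwise arbitrary. Then $G_n(\omega-k)+G_n(\omega+k)$ depends only on $\omega$. Unitarity preserves the total norm at each frequency, so the changes of $Q_n$ and $\bar Q_n$ cancel. We have proved the following.

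**Result 3.** *Let $n\ge3$ be odd.*

*(a) $Q_n$ is conserved in the mean on all solutions (5) if and only if $W$ belongs to family (I) or (II).*

*(b) If $m_-=m_+$, then $Q_n+\bar Q_n$ is conserved in the mean on all solutions (5), for every $W$.*

*(c) If $Q_n$ is asymptotically conserved on all two-generator solutions over kinks of every velocity, then $W$ belongs to family (I). Conversely, in family (I) the rescaling $\Phi\to m\Phi/c$ gives $X=0$, and all charges of the rescaled field are exactly conserved.*

The combination in (b) is the analogue of the one introduced in [3]. Here it is conserved in the mean, with no reflection symmetry of either the solution or the superpotential.

### Small Deformations

Let $W$ depend smoothly on $\varepsilon$ and reduce to the SSG superpotential at $\varepsilon=0$. Take a wave incident from the left, with frequencies in a compact subset of $(1,\infty)$. The Jost solutions depend smoothly on $\varepsilon$, and there is no reflection at $\varepsilon=0$. Hence $\mathcal R=O(\varepsilon^2)$.

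With $k=(\omega^2-1)^{1/2}$, we have $k_--k_+=(m_+-m_-)/k+O(\varepsilon^2)$. Eq. (24) then gives

$$\Delta_n=(m_+-m_-)\int G_n'(\omega-k)\,\frac{dN^{\rm in}}{k}+O(\varepsilon^2).\tag{32}$$

A deformation that keeps the masses equal therefore changes every charge only at second order, although the process has no parity symmetry.

The deformation (2) does not keep them equal. Consider the kink joining the critical point near $\pi$ to $2\pi$, an interval on which $W_\varepsilon$ is analytic. Near $2\pi$ we have $Y=2\pi-\Phi+O\big((2\pi-\Phi)^3\big)$, so $m_+=1$.

At $\Phi=\pi$ and $\varepsilon=0$, direct differentiation gives

$$Y=2,\quad Y'=0,\quad Y''=-\tfrac12,\quad\partial_\varepsilon Y=\ln2-1,\quad\partial_\varepsilon Y''=\tfrac34\ln2-\tfrac12.$$

The shift of the critical point does not affect the mass at first order, because $W_0'''(\pi)=0$. Hence $m_-=1-(\ln2-\tfrac12)\varepsilon+O(\varepsilon^2)$.

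At $\varepsilon=0$ we have $K'=\mathrm{sech}\,x$, $q_1=4$ and $q_3=4/3$, so that $G_3(p)=-p^3-p$. Eq. (32) becomes

$$\Delta_3=-\big(\ln2-\tfrac12\big)\,\varepsilon\int\big[3(\omega-k)^2+1\big]\frac{dN^{\rm in}}{k}+O(\varepsilon^2).\tag{33}$$

The integral is strictly positive for every nonzero wave of the kind considered. Moreover, $m_-\ne m_+$ for all small $\varepsilon\neq0$. By Result 3(a), no $Q_n$ with $n\ge3$ is then conserved on all solutions (5), even in the mean.

## Summary

The anomalous conservation laws of the SSG model extend, to all orders, to every smooth superpotential. In the scattering of fermions off a kink, the net change of each charge is given exactly by Eq. (23). Conservation in the mean on a static kink holds precisely for the families (27) and (28), and an infinite half-tower survives whenever the masses agree. Asymptotic conservation of one higher charge, on kinks of all velocities, characterizes the SSG model. In the model of Abhinav and Guha, the spin-3 charge changes at first order in the deformation.

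The obstructions persist over any larger Grassmann algebra, which contains the solutions (5). The statements of conservation in the mean have been proved only for two generators and a static kink. Collisions of several kinks are not treated here.
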